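\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\def\lar{\longrightarrow}
\def\ch{\mathop{\rm ch}\nolimits}
\def\ev{\mathop{\rm ev}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\pf{\noindent{\it Proof.}\quad}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qbc}[2]{\left[\begin{array}{c}{#1}\\{#2}\end{array}\right]_q}

\title{Interpolation, the Null Residue Equation\\
and Characters of $\widehat{sl_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Nakayashiki's fermionic character
formula for the null residue equation attached to the $sl_2$ rational qKZ
equation at level zero. One substitution turns the equation into divisibility
by a product of linear forms. This identifies its solution space with the ring
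of polynomials symmetric in each of two groups of variables. The character of
the quotient by the trivial solutions then follows from two short exact
sequences. Even and odd numbers of variables are treated together.
\end{abstract}

\section{Introduction}
The subject of this paper is a character formula of Nakayashiki \cite{N1},
which comes from counting the local operators of the $SU(2)$ invariant
Thirring model.

The Ising model shows what a simple proof of such a formula should look like.
Let $R_n$ be the ring of symmetric polynomials in $x_1,\dots,x_n$ over
$\mathbb{C}$. In that model one counts the $f\in R_n$ with
$f(x_1,\dots,x_{n-2},x,-x)=0$ \cite{CM,K}. This equation just says that
$\Delta^+_n=\prod_{i<j}(x_i+x_j)$ divides $f$, and the character is read off
from the degree of $\Delta^+_n$. We shall see that the equation for the
Thirring model is also a divisibility condition.

Form factors of the Thirring model solve the qKZ equation at level zero and
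are expressed by $q$-hypergeometric integrals $\Psi_P$ \cite{Smir,NPT}.
The parameter $P$ runs over the exterior powers
$$
\wedge^\ell H^{(n)},
\qquad
H^{(n)}=\oplus_{k=0}^{n-1}R_nX^k,
$$
taken over $R_n$. By the rule
$h_1\wedge\cdots\wedge h_\ell\mapsto\det(h_b(X_a))$ we regard $P$ as a
polynomial $P(X_1,\dots,X_\ell|x_1,\dots,x_n)$ which is anti-symmetric in the
$X_a$, has degree less than $n$ in each of them, and is symmetric in the $x_j$.
The counterpart of the Ising equation is the null residue equation of \cite{N1},
\begin{equation}
P(X_1,\dots,X_{\ell-1},\pm x^{-1}|x_1,\dots,x_{n-2},x,-x)=0.
\label{nre}
\end{equation}
For $\ell\geq1$ we write $U_{n,\ell}$ for its solution space in
$\wedge^\ell H^{(n)}$. We put $U_{n,0}=R_n$, and $U_{n,\ell}=0$ for $\ell<0$.

With $\Theta_\pm(X)=\prod_{j=1}^n(1\pm Xx_j)$, define $\Xi_1$ and $\Xi_2$ by
\begin{align*}
2\Xi_1(X)&=\Theta_+(X)-(-1)^n\Theta_-(X),\\
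2\Xi_2(X_1,X_2)&=
\frac{X_1-X_2}{X_1+X_2}
\Big(\Theta_+(X_1)\Theta_+(X_2)-\Theta_-(X_1)\Theta_-(X_2)\Big)\\
&\qquad+(-1)^n
\Big(\Theta_+(X_1)\Theta_-(X_2)-\Theta_+(X_2)\Theta_-(X_1)\Big).
\end{align*}
Both solve (\ref{nre}). Their exterior multiples are trivial, in the sense that
they give $\Psi_P=0$ \cite{Tar}. The spaces to be counted are therefore
$$
M_{n,\ell}=
\frac{U_{n,\ell}}{\Xi_1\wedge U_{n,\ell-1}+\Xi_2\wedge U_{n,\ell-2}},
\qquad
M^{(i)}_\lambda=
\bigoplus_{n-2\ell=\lambda,\ n\equiv i\bmod 2}M_{n,\ell}.
$$
They are graded by $\deg_2=n^2/4+\deg_1$, where $\deg_1X_a=-1$ and
$\deg_1x_j=1$. All characters $\ch W=\sum_dq^d\dim W(d)$ refer to $\deg_2$.
We use the notation
$$
(q)_n=\prod_{j=1}^n(1-q^j),
\qquad
\qbc{n}{\ell}=\frac{(q)_n}{(q)_\ell(q)_{n-\ell}},
\qquad
\qbc{n}{-1}=0.
$$

\begin{theorem}[\cite{N1}]\label{main}
For $0\leq 2\ell\leq n$,
\begin{equation}
\ch M_{n,\ell}=
\frac{q^{n^2/4}}{(q)_n}\left(\qbc{n}{\ell}-\qbc{n}{\ell-1}\right).
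\label{chM}
\end{equation}
Hence, for $i=0,1$ and every integer $\lambda\geq0$,
\begin{equation}
\ch M^{(i)}_\lambda=
\sum_{n-2\ell=\lambda,\ n\equiv i\bmod 2}
\frac{q^{n^2/4}}{(q)_n}\left(\qbc{n}{\ell}-\qbc{n}{\ell-1}\right).
\label{branching}
\end{equation}
\end{theorem}

We know of two earlier proofs. The one in \cite{N1} builds a basis of
$U_{n,\ell}$ from solutions with $\ell=1,2$. It requires a $q$-tetranomial
identity, a determinant formula and a long combinatorial proof of linear
independence, with a separate construction for odd $n$. Jimbo, Miwa and
Takeyama \cite{JMT} describe $\oplus_\ell U_{n,\ell}$ by generators and
relations, using currents of the quantum loop algebra at $\sqrt{-1}$. They then
bound $\ch M_{n,\ell}$ from above by filtering a dual space, and from below by
a dimension count based on \cite{Tar}. That basis and that algebra action have
further uses \cite{N2,JMMT}, and we do not reprove the results about them.
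Theorem \ref{main} needs neither.

Our proof starts from the substitution $X_a=x_a^{-1}$, $1\leq a\leq\ell$.
It loses no information about $P$. Once denominators are cleared, it turns
(\ref{nre}) into divisibility by
\begin{equation}
D_\ell=\prod_{i=1}^{\ell}\prod_{j=i+1}^n(x_i+x_j).
\label{defD}
\end{equation}
The freeness and the character of $U_{n,\ell}$ follow at once, as they do in
the Ising case, whose factor $\Delta_n^+$ is $D_n$. To pass to $M_{n,\ell}$ we
observe that the coefficients of $\Xi_1$ include $\lfloor n/2\rfloor$ of the
elementary symmetric polynomials. This makes multiplication by $\Xi_1$ exact
in just the range needed.

We have not found these two steps in the literature on (\ref{nre}), but the
tools are known. Evaluation at special points is a standard device for the
hypergeometric spaces of Tarasov and Varchenko \cite{TV}.
Proposition \ref{image} below is a form of the relation between exterior powers
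and factorization algebras studied by Laksov and Thorup \cite{LT}.
Proposition \ref{exact} adapts the argument of the de Rham--Saito division
lemma \cite{Sai}. The contractions used there appear, up to normalization, as
raising currents in \cite{JMMT}. Proposition \ref{inj} goes back to \cite{Tar},
and the way it is applied in section 5 is taken from \cite{N1}. We prove it by
the induction in \cite[Proposition 1.1]{BGG}. All these statements are proved
in full, so the proof of Theorem \ref{main} depends on none of the works cited.

The sections are arranged as follows. Section 2 records elementary properties
of (\ref{nre}). In section 3 we determine $U_{n,\ell}$. Multiplication by
$\Xi_1$ and $\Xi_2$ is studied in section 4, and Theorem \ref{main} is deduced
in section 5.

\section{Properties of the null residue equation}
If $n\leq1$, only $\ell=0$ occurs in Theorem \ref{main}, and (\ref{chM}) holds
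because $M_{n,0}=R_n$. From now on we fix $n\geq2$ and abbreviate
$$
R=R_n,\qquad H=H^{(n)},\qquad U_\ell=U_{n,\ell},\qquad m=\lfloor n/2\rfloor.
$$
The ring $R$ is the polynomial ring in the elementary symmetric polynomials
$e_1,\dots,e_n$. With $e_0=1$ we have $\Theta_\pm(X)=\sum_{k=0}^ne_k(\pm X)^k$
and
\begin{equation}
\Xi_1=e_{n-1}X^{n-1}+e_{n-3}X^{n-3}+\cdots.
\label{Xi1}
\end{equation}

For $P\in\wedge^\ell H$ let $\iota_kP\in\wedge^{\ell-1}H$ be the coefficient of
$X_1^k$ in $P$, with $\iota_kP=0$ if $\ell=0$. Expanding $\det(h_b(X_a))$ along
its first row shows that $\iota_k$ is the usual contraction with the linear
form dual to $X^k$. Thus it is $R$-linear and
\begin{equation}
\iota_k(P\wedge Q)=\iota_kP\wedge Q+(-1)^\ell P\wedge\iota_kQ,
\qquad P\in\wedge^\ell H.
\label{leibniz}
\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i).] $U_j\wedge U_\ell\subset U_{j+\ell}$ and
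$\iota_kU_\ell\subset U_{\ell-1}$.
\item[(ii).] $\Xi_1\in U_1$, $\Xi_2\in U_2$, and both are homogeneous with
$\deg_1=0$.
\end{itemize}
\end{lemma}

\pf
(i). By anti-symmetry, the substitution in (\ref{nre}) may be made in any one
of the $X_a$. In each term of $P\wedge Q$ the last variable is an argument of
$P$ or of $Q$, so that term vanishes under the substitution. This gives the
first inclusion. The second is trivial for $\ell\leq1$. For $\ell\geq2$ it
holds because $\iota_k$ acts on $X_1$ and the substitution on $X_\ell$.

(ii). Since $\Theta_+(-X)=\Theta_-(X)$, the first bracket in $2\Xi_2$ is
divisible by $X_1+X_2$. So $\Xi_2$ is an anti-symmetric polynomial over $R$ of
degree at most $n$ in $X_1$. The coefficient of $X_1^n$ in $2\Xi_2$ is
$$
e_n\big(\Theta_+(X_2)-(-1)^n\Theta_-(X_2)\big)
+(-1)^ne_n\big(\Theta_-(X_2)-(-1)^n\Theta_+(X_2)\big)=0.
$$
Hence $\Xi_2\in\wedge^2H$, while $\Xi_1\in H$ by (\ref{Xi1}). At
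$(x_{n-1},x_n)=(x,-x)$ both $\Theta_+(X)$ and $\Theta_-(X)$ contain the factor
$1-x^2X^2$, which gives (\ref{nre}). The degrees are clear from the
definitions.
Q.E.D.

\section{Solutions for all $\ell$}
\begin{theorem}\label{structure}
For $0\leq\ell\leq n$ the $R$-module $U_\ell$ is free of rank
$\binom{n}{\ell}$, and
$$
\ch U_\ell=\frac{q^{n^2/4}}{(q)_\ell(q)_{n-\ell}}.
$$
\end{theorem}

The case $\ell=0$ is trivial, so let $\ell\geq1$. For $P\in\wedge^\ell H$ and
$i_1,\dots,i_\ell\in\{1,\dots,n\}$ consider the polynomials
\begin{align*}
P[i_1,\dots,i_\ell]&=(x_{i_1}\cdots x_{i_\ell})^{n-1}
P(x_{i_1}^{-1},\dots,x_{i_\ell}^{-1}|x_1,\dots,x_n),\\
\ev P&=P[1,\dots,\ell].
\end{align*}
All of them are determined by $\ev P$. Indeed $P[i_1,\dots,i_\ell]=0$ if two
indices coincide, and the symmetry of $P$ in the $x_j$ gives
\begin{equation}
P[\sigma(1),\dots,\sigma(\ell)]=(\ev P)(x_{\sigma(1)},\dots,x_{\sigma(n)}),
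\qquad\sigma\in S_n.
\label{perm}
\end{equation}
We shall use twice the uniqueness of interpolation: if $T$ is a set of $n$
elements of a field, a polynomial in $r$ variables which has degree less than
$n$ in each variable and vanishes on $T^r$ is zero.

Let $A_\ell$ be the ring of polynomials which are symmetric in
$x_1,\dots,x_\ell$ and in $x_{\ell+1},\dots,x_n$, and let
$\Delta_\ell=\prod_{1\leq i<j\leq\ell}(x_i-x_j)$. Then $\Delta_\ell A_\ell$ is
the space of polynomials which are anti-symmetric in the first group of
variables and symmetric in the second.

\begin{prop}\label{image}
The map $\ev$ is an $R$-linear isomorphism from $\wedge^\ell H$ onto
$\Delta_\ell A_\ell$.
\end{prop}

\pf
The image lies in $\Delta_\ell A_\ell$ by (\ref{perm}). If $\ev P=0$, then all
$P[i_1,\dots,i_\ell]$ vanish. Interpolation over $\mathbb{C}(x_1,\dots,x_n)$
with $T=\{x_1^{-1},\dots,x_n^{-1}\}$ then gives $P=0$.

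Let $f\in\Delta_\ell A_\ell$. Expanding
$$
\prod_{j>\ell}(1+tx_j)=\Theta_+(t)\prod_{i\leq\ell}(1+tx_i)^{-1}
$$
in $t$, we see that the elementary symmetric polynomials of
$x_{\ell+1},\dots,x_n$ belong to $R[x_1,\dots,x_\ell]$. Hence so does $f$.
Each $x_i$ is a root of the monic polynomial $\prod_{j=1}^n(t-x_j)\in R[t]$.
Therefore $f=Q(x_1,\dots,x_\ell)$ for some $Q\in R[Y_1,\dots,Y_\ell]$ of degree
less than $n$ in each $Y_a$. Since the coefficients of $Q$ are symmetric,
$Q(x_{\sigma(1)},\dots,x_{\sigma(\ell)})=(\sgn\sigma)f$ for
$\sigma\in S_\ell$. Averaging over $S_\ell$ with signs, we may take $Q$
anti-symmetric. Then
$$
P=(X_1\cdots X_\ell)^{n-1}Q(X_1^{-1},\dots,X_\ell^{-1})
$$
lies in $\wedge^\ell H$ and $\ev P=f$.
Q.E.D.

\begin{prop}\label{divisible}
An element $P\in\wedge^\ell H$ belongs to $U_\ell$ if and only if the
polynomial $D_\ell$ of (\ref{defD}) divides $\ev P$.
\end{prop}

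\pf
By the symmetry of $P$ in $x_1,\dots,x_n$, equation (\ref{nre}) says that, for
all $i\neq j$,
$$
P(X_1,\dots,X_{\ell-1},x_i^{-1}|x_1,\dots,x_n)=0
\quad\text{on the hyperplane }x_i+x_j=0.
$$
In the field of rational functions on this hyperplane,
$x_1^{-1},\dots,x_n^{-1}$ are still $n$ distinct elements. By interpolation in
$X_1,\dots,X_{\ell-1}$, the condition is therefore equivalent to
$$
(x_i+x_j)\ \big|\ P[i_1,\dots,i_{\ell-1},i]
\quad\text{for all $i_1,\dots,i_{\ell-1}$ and all $i\neq j$}.
$$
By (\ref{perm}) this means that $x_\ell+x_j$ divides $\ev P$ for all
$j\neq\ell$. As $\ev P$ is anti-symmetric in $x_1,\dots,x_\ell$, it is the same
to ask that $x_i+x_j$ divide $\ev P$ for all $i\leq\ell$ and $j\neq i$. These
linear forms are the factors of $D_\ell$, and $D_\ell$ has no repeated factor.
Q.E.D.
\vskip2mm

\noindent
{\it Proof of Theorem \ref{structure}.}\quad
Since $D_\ell\in A_\ell$, multiplication and division by $D_\ell$ do not change
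the symmetry type of a polynomial. The two propositions thus give an
isomorphism of $R$-modules
\begin{equation}
\ev:\ U_\ell\stackrel{\sim}{\lar}D_\ell\Delta_\ell A_\ell.
\label{iso}
\end{equation}
In particular $U_\ell\simeq\Delta_\ell A_\ell\simeq\wedge^\ell H$ as ungraded
$R$-modules, so $U_\ell$ is free of rank $\binom{n}{\ell}$.

The map $\ev$ raises $\deg_1$ by $\ell(n-1)$, and
$$
\deg_1(D_\ell\Delta_\ell)=\sum_{i=1}^\ell\big((n-i)+(i-1)\big)=\ell(n-1).
$$
Hence $P\mapsto\ev P/(D_\ell\Delta_\ell)$ is an isomorphism from $U_\ell$ onto
$A_\ell$ which preserves $\deg_1$. Finally, $A_\ell$ is a polynomial ring with
generators of degrees $1,\dots,\ell$ and $1,\dots,n-\ell$.
Q.E.D.
\vskip2mm

\noindent
Example 3.1. For $\ell=1$ we have $\ev\Xi_1=\prod_{j=2}^n(x_1+x_j)=D_1$, so
$\Xi_1$ corresponds to $1\in A_1$. For $\ell=n$ the right hand side of
(\ref{iso}) is $\Delta_n$ times the space $\Delta_n^+R$ of the Ising model.

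\section{Multiplication by $\Xi_1$ and $\Xi_2$}
\begin{prop}\label{exact}
Let $j<m$. If $P\in U_j$ and $\Xi_1\wedge P=0$, then
$P\in\Xi_1\wedge U_{j-1}$.
\end{prop}

\pf
By Lemma \ref{basic}, $K_0=\oplus_{j\geq0}U_j$ is a complex of $R$-modules with
differential $\Xi_1\wedge$, and it is stable under the $\iota_k$. We must show
that its cohomology $\mathcal{H}^j(K_0)$ vanishes for $j<m$. For
$1\leq r\leq m$ put
$$
c_r=e_{n+1-2r},
\qquad
K_r=K_0/(c_1,\dots,c_r)K_0.
$$
The $c_r$ are distinct members of the list $e_1,\dots,e_n$, and $K_0$ is free
over $\mathbb{C}[e_1,\dots,e_n]$ by Theorem \ref{structure}. So we have exact
sequences of complexes
$$
0\lar K_{r-1}\stackrel{c_r}{\lar}K_{r-1}\lar K_r\lar0.
$$
For $k=n+1-2r$, equations (\ref{Xi1}) and (\ref{leibniz}) give
$$
\iota_k(\Xi_1\wedge Q)+\Xi_1\wedge\iota_kQ=c_rQ,
\qquad Q\in K_0.
$$
Being $R$-linear, $\iota_k$ descends to $K_{r-1}$. Thus $c_r$ acts as zero on
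the cohomology of $K_{r-1}$. By the long exact sequence, every connecting map
$\mathcal{H}^{s-1}(K_r)\to\mathcal{H}^s(K_{r-1})$ is surjective. Composing $m$
of them we get a surjection
$$
\mathcal{H}^{j-m}(K_m)\lar\mathcal{H}^j(K_0).
$$
For $j<m$ its source is zero, since $K_m$ has no terms of negative index.
Q.E.D.

\begin{prop}\label{inj}
Let $j<m$. If $P\in\wedge^jH$ and $\Xi_2\wedge P=0$, then $P=0$.
\end{prop}

\pf
We first check that the exterior power $\Xi_2^m$ is not zero. Let $N$ be the
odd one of $n-1$ and $n$. Specialize $e_N$ to $1$ and the other generators of
$R$ to $0$. Then $\Theta_\pm(X)=1\pm X^N$, and $\Xi_2$ becomes
$$
(X_1-X_2)\frac{X_1^N+X_2^N}{X_1+X_2}+(-1)^n(X_1^N-X_2^N)
=2\sum_{\substack{0\leq b<a<n\\ a+b=N}}(-1)^bX^a\wedge X^b.
$$
This sum has $m$ terms, no two of which share a basis vector. Its $m$-th power
is therefore non-zero, and so is $\Xi_2^m$.

It now suffices to prove, by induction on $j$ with $0\leq j<m$, that
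$\Xi_2^{m-j}\wedge P=0$ implies $P=0$ for $P\in\wedge^jH$. For $j=0$ this holds
because $\wedge^{2m}H$ is free over the domain $R$. For $j\geq1$, the
assumption on $P$ and (\ref{leibniz}) give
$$
0=\iota_k(\Xi_2^{m-j+1}\wedge P)
=(m-j+1)\,\iota_k\Xi_2\wedge\Xi_2^{m-j}\wedge P+\Xi_2^{m-j+1}\wedge\iota_kP.
$$
The first term on the right vanishes, so $\iota_kP=0$ by the induction
hypothesis. Thus the coefficient of every power of $X_1$ in $P$ is zero.
Q.E.D.

\section{The character formula}
\noindent
{\it Proof of Theorem \ref{main}.}\quad
Put $L_j=U_j/(\Xi_1\wedge U_{j-1})$, so that $L_j=0$ for $j<0$. We claim that
for $j\leq m$ and $0\leq\ell\leq m$ the sequences
\begin{align}
&0\lar L_{j-1}\stackrel{\Xi_1\wedge}{\lar}U_j\lar L_j\lar0,
\label{seq1}\\
&0\lar L_{\ell-2}\stackrel{\Xi_2\wedge}{\lar}L_\ell\lar M_{n,\ell}\lar0
\label{seq2}
\end{align}
are exact. Only the injectivity of the left hand maps needs proof. For
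(\ref{seq1}) it is Proposition \ref{exact}. For (\ref{seq2}), let
$P\in U_{\ell-2}$ satisfy $\Xi_2\wedge P\in\Xi_1\wedge U_{\ell-1}$. Then
$\Xi_2\wedge(\Xi_1\wedge P)=0$. Since $\ell-1<m$, Proposition \ref{inj} gives
$\Xi_1\wedge P=0$. By Proposition \ref{exact} the class of $P$ in $L_{\ell-2}$
is zero, as claimed.

All the maps preserve degrees by Lemma \ref{basic} (ii). Hence
\begin{align*}
\ch M_{n,\ell}&=\ch L_\ell-\ch L_{\ell-2}\\
&=(\ch L_\ell+\ch L_{\ell-1})-(\ch L_{\ell-1}+\ch L_{\ell-2})
=\ch U_\ell-\ch U_{\ell-1}.
\end{align*}
By Theorem \ref{structure} this is (\ref{chM}). Summation over $n$ and $\ell$
gives (\ref{branching}).
Q.E.D.
\vskip2mm

\noindent
{\bf Remark}.
Let us recall why (\ref{branching}) is a branching function, as was noted in
\cite{N1}. Suppose $\lambda\equiv i\bmod2$, since otherwise the sum is empty.
For $n=\lambda+2\ell$ we have $n^2/4=\lambda^2/4+\ell(\ell+\lambda)$. Apply the
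classical Durfee rectangle identity
$$
\sum_{\ell\geq0}\frac{q^{\ell(\ell+\mu)}}{(q)_\ell(q)_{\ell+\mu}}
=\frac{1}{(q)_\infty}
\qquad(\mu=0,1,2,\dots)
$$
with $\mu=\lambda$ and $\mu=\lambda+2$ to the two halves of (\ref{branching}).
The result is
$$
\ch M^{(i)}_\lambda=\frac{q^{\lambda^2/4}-q^{(\lambda+2)^2/4}}{(q)_\infty}.
$$
The level one integrable highest weight module $V(\Lambda_i)$ of
$\widehat{sl_2}$ has the character \cite{Kac}
$$
\tr_{V(\Lambda_i)}\big(q^{-d+i/4}z^{h_1}\big)
=\frac{1}{(q)_\infty}\sum_{\mu\equiv i\bmod2}q^{\mu^2/4}z^\mu,
$$
where $d$ is the scaling element and $h_1$ the Cartan generator of $sl_2$.
So $\ch M^{(i)}_\lambda$ is the coefficient of $z^\lambda$ minus that of
$z^{\lambda+2}$. This difference is the graded multiplicity in $V(\Lambda_i)$
of the irreducible $sl_2$-module of dimension $\lambda+1$.

\end{document}
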